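\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{leftmargin=*,label={\upshape(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\au}{\mathrm a}
\newcommand{\tors}{\mathrm{tors}}

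\begin{document}
\title[Commensurability beyond the semisimple case]{Commensurability of automorphism groups beyond the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bartel and Lenstra showed how to compare the sizes of automorphism groups of commensurable modules over an order in a semisimple algebra. We extend their theorem to modules, over any ring, whose endomorphism ring is semiprime and noetherian. We also determine exactly which orders in non-semisimple algebras satisfy it, and give a criterion for individual modules in any Krull dimension.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The Cohen--Lenstra heuristics weight a module by the inverse of its number of automorphisms. To make sense of such weights for infinite automorphism groups, Bartel and Lenstra \cite{BL} start from a commensurability $c$ between two modules $L$ and $M$, that is, an identification up to finite modules. They attach to it a positive rational number $\ii(\au(c))$, which stands in for $\#\Aut M/\#\Aut L$. Let us call $L$ \emph{unimodular} if, for every $M$, this number is the same for all $c$ for which their construction defines it.

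The main theorem of \cite{BL} says that finitely generated modules over an order in a semisimple algebra are unimodular, the base ring being an infinite domain with finite proper quotients. It is applied to Arakelov class groups in \cite{BL2}. It fails for upper triangular integer matrices \cite[Example 8.2]{BL}, and we know of no later extension. In this paper we prove a version that needs no base ring, and we find the exact condition that replaces semisimplicity. Here are two concrete consequences.

\begin{theorem}\label{thm:concrete}\leavevmode
\begin{enumerate}
\item Let $R$ be a ring whose additive group is free of finite rank. Then all finitely generated $R$-modules are unimodular if and only if $\Q\otimes_\Z R$ is a principal ideal ring.
\item A finitely generated module over the Iwasawa algebra $\Z_p[[t]]$ is unimodular if and only if it is a torsion module or its torsion submodule is finite.
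\end{enumerate}
\end{theorem}\noindent
A \emph{principal ideal ring} is a ring whose left and right ideals are all principal. Thus (a) covers $\Z[t]/(f)$ for every monic $f$, squarefree or not. Unless we say otherwise, modules are left modules and ideals are two-sided. To state the general results we recall the language of \cite{BL}.

{\it Isogenies and commensurabilities.} A homomorphism $f\colon X\to Y$ of groups, rings or modules is an \emph{isogeny} if $\#\ker f$ and $(Y:fX)$ are finite. Its \emph{index} is then $\ii(f)=(Y:fX)/\#\ker f$. A \emph{commensurability} $c=(W,f,g)\colon X\rightleftharpoons Y$ consists of isogenies $f\colon W\to X$ and $g\colon W\to Y$, and has index $\ii(c)=\ii(g)/\ii(f)$.

{\it Admissibility.} For a commensurability $c=(N,f,g)\colon L\rightleftharpoons M$ of modules, put
\[
\End c=\{(\lambda,\nu,\mu)\in\End L\times\End N\times\End M:\lambda f=f\nu,\ \mu g=g\nu\}.
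\]
Write $\ee(c)$ for the diagram $\End L\leftarrow\End c\to\End M$, and $\au(c)$ for the diagram of unit groups. We call $c$ \emph{admissible} if $\ee(c)$ is a commensurability. Then $\au(c)$ is one too \cite[Theorem 1.3]{BL}, so that $\ii(\ee(c))$ and $\ii(\au(c))$ are defined. These are the $c$ meant in the definition of unimodularity.

{\it Almost noetherian rings.} We call a ring \emph{almost noetherian} if its quotient by some nilpotent ideal is left-noetherian or right-noetherian.

\begin{theorem}\label{thm:main}
Let $R$ be any ring, let $L$, $M$ be $R$-modules such that $\End L$ is almost noetherian, and let $c$, $c'\colon L\rightleftharpoons M$ be admissible commensurabilities. Then:
\begin{enumerate}
\item one has $\ii(\au(c))/\ii(\ee(c))=\ii(\au(c'))/\ii(\ee(c'))$;
\item if every nilpotent ideal of $\End L$ is finite, then $\ii(\ee(c))=\ii(\ee(c'))$ and $\ii(\au(c))=\ii(\au(c'))$.
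\end{enumerate}
\end{theorem}\noindent
Admissibility and almost noetherianity are automatic for finitely generated modules over the rings of \cite{BL}, and over every ring that is module-finite over a commutative noetherian ring (Proposition \ref{prop:adm}). So (b) contains the essential part (c) of \cite[Theorem 1.2]{BL}. It also applies to modules with finite torsion over a module-finite order in a semisimple algebra, over \emph{any} noetherian domain. Part (a) yields an invariant of $(L,M)$ even when $L$ is not unimodular. One might hope that the theorem holds for finitely generated modules over all left-noetherian rings, but Example \ref{ex:counter} shows that both parts then fail. We do not know whether such an example exists with $R$ noetherian on both sides.

Part (a) turns unimodularity into an additive question. This allows us to list all rings for which \cite[Theorem 1.2]{BL} survives the deletion of the word ``semisimple''. A \emph{block} of an algebra is an indecomposable direct factor.

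\begin{theorem}\label{thm:orders}
Let $Z$ be an infinite domain all of whose proper quotient rings are finite, with field of fractions $Q$. Let $A$ be any finite-dimensional $Q$-algebra, and $R$ a sub-$Z$-algebra spanning $A$ over $Q$. Then the following are equivalent:
\begin{enumerate}
\item every finitely generated $R$-module is unimodular;
\item the ring $R$ is left-noetherian, and every block of $A$ that is not contained in $R$ is a principal ideal ring.
\end{enumerate}
\end{theorem}\noindent
For module-finite algebras we can decide the question one module at a time.

\begin{theorem}\label{thm:criterion}
Let $Z$ be a Cohen--Macaulay ring whose maximal ideals have finite index and all have the same height. Let $R$ be a module-finite $Z$-algebra, and $L$ a finitely generated $R$-module. Then $L$ is unimodular if and only if for every prime $\fp$ of $Z$ with $\dim Z/\fp=1$, and every direct summand $X$ of finite length of the $R_\fp$-module $L_\fp$, the $Z_\fp$-modules $\Hom_{R_\fp}(L_\fp,X)$ and $\Hom_{R_\fp}(X,L_\fp)$ have the same length.
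\end{theorem}\noindent
The map $Z\to R$ need not be injective. Taking $Z=\Z[t_1,\dots,t_n]$ or $\Z_p[[t_1,\dots,t_n]]$, one therefore covers all module-finite algebras over finitely generated commutative rings, and over complete noetherian local rings with finite residue field.

Section \ref{sec:moduli} collects formal facts about the generalised index $[U:U']$ of commensurable subgroups. Sections \ref{sec:compact} and \ref{sec:semiprime} contain the main work, the proof of the following theorem.

\begin{theorem}\label{thm:core}
Let $E$ be a semiprime left- or right-noetherian ring. Let $\alpha$ be a unit of its classical ring of quotients such that $\alpha E$ and $E\alpha$ are commensurable with $E$. Then
\[
[E:\alpha E\alpha^{-1}]=[E^\times:\alpha E^\times\alpha^{-1}]=1.
\]
\end{theorem}\noindent
As in \cite{BL}, we view these indices as homomorphisms in $\alpha$. There, $\alpha$ ranges over all units of a semisimple algebra, and one concludes because that group has finite exponent modulo its centre and commutators. Here the available $\alpha$ may form a much smaller group, and that argument does not apply. Instead we complete $E$, and replace the closure of $E^\times$ by an additive tangent group.

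In Section \ref{sec:main} we deduce Theorem \ref{thm:main}. Section \ref{sec:additive} sets up the computation of $\ii(\ee(c))$, and the remaining theorems are proved in Section \ref{sec:criteria}.

\section{Moduli}\label{sec:moduli}\noindent
This section contains three elementary lemmas. Subgroups $U$, $U'$ of a group $G$ are \emph{commensurable}, written $U\sim U'$, if $U\cap U'$ has finite index in both. We then put $[U:U']=(U:U\cap U')/(U':U\cap U')$. Suppose that a group $H$ acts on $G$ by automorphisms. It \emph{commensurates} $U$ if $hU\sim U$ for all $h\in H$, and the \emph{modulus} of $U$ is then the function $\Delta_U(h)=[U:hU]$. This notion is classical; see \cite{LB} for a recent refinement.

\begin{lemma}\label{lem:mod}
Suppose that $H$ commensurates $U$. Then:
\begin{enumerate}
\item $\Delta_U$ is a homomorphism $H\to\Q_{>0}$, and $\Delta_U=\Delta_{U'}$ if $U\sim U'$;
\item if $N$ is an $H$-stable normal subgroup of $G$, then $H$ commensurates $U\cap N$ and $UN/N$, and $\Delta_U=\Delta_{U\cap N}\Delta_{UN/N}$;
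\item if $G$ is a Hausdorff topological group, $U$ is compact and $h\in H$ acts continuously, then $U$ and $hU$ agree in a neighbourhood of the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $[U:U'][U':U'']=[U:U'']$ and $[hU:hU']=[U:U']$. For (b), use $(U:U')=(U\cap N:U'\cap N)(UN:U'N)$ for $U'\subset U$. In (c), the subgroup $U\cap hU$ is closed of finite index, hence open, in both groups.
\end{proof}

\begin{lemma}\label{lem:nil}\leavevmode
\begin{enumerate}
\item If a ring homomorphism restricts to an additive isogeny $J_0\to J$ of nilpotent ideals, then $1+J_0\to1+J$ is an isogeny of the same index.
\item If a power of an ideal $J$ lies in a finite ideal $I$, then $J$ contains a nilpotent ideal of the ring with finite index.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two kernels have the same order. If $J'$ is the image of $J_0$, then the filtrations by $J^n$ and by $1+J^n$ have the same quotients and give $(1+J:1+J')=(J:J')$. (b) Take $\{z\in J:zI=0\}$.
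\end{proof}

\begin{lemma}\label{lem:artin}
Let $x$ be an endomorphism with finite kernel of an abelian group $D$, such that each element is killed by a power of $x$. Then:
\begin{enumerate}
\item the Pontryagin dual of $D$ is a finitely generated $\Z[[x]]$-module;
\item an endomorphism of $D$ that commutes with $x$ and has finite kernel has finite cokernel;
\item the chain of subgroups $x^nD$ stabilises, at a subgroup of finite index.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $D$ is the union of the finite groups $\ker x^n$. On each of these the kernel and cokernel of an endomorphism have equal order, which gives (b). On the compact dual, $x$ is topologically nilpotent with finite cokernel, and representatives of the cokernel generate by successive approximation. This gives (a). Since $\Z[[x]]$ is noetherian, (c) follows from (a) and (b).
\end{proof}

\section{Compact subgroups}\label{sec:compact}\noindent
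Here we compute moduli of compact groups. Local fields are non-archimedean and may have positive characteristic, so a compact linear group need not have a Lie algebra. Pink \cite{Pink} has given a structure theory for such groups; we need only the crude substitute in Lemma \ref{lem:tangent}. We shall use the following theorem of Posner and Rowen \cite[\S13.6]{MR}.

\begin{theorem}\label{thm:posner}
Let $E$ be a prime ring satisfying a polynomial identity, and $K$ the field of fractions of its centre. Then the ring of quotients of $E$ is $K\cdot E$, a finite-dimensional central simple $K$-algebra, and every non-zero ideal of $E$ contains a non-zero central element.
\end{theorem}

\begin{lemma}\label{lem:linear}
Let a group $H$ act linearly on a finite-dimensional vector space $V$ over a local field $k$. Suppose that the determinant of each $h\in H$ on each composition factor of the $k[H]$-module $V$ has absolute value $1$. Then $\Delta_U=1$ for every compact subgroup $U\subset V$ commensurated by $H$.
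\end{lemma}
\begin{proof}
By Lemma \ref{lem:mod}(b) we may assume that $V$ is simple. The image $S$ of $k[H]$ in $\End_kV$ is a simple algebra, whose centre $k'$ is a local field. Let $S_0$ be the image of $\Z[H]$. Every ring between $S_0$ and $S$ spans $S$ over $k$, so it is prime and its centre lies in $k'$. If all non-zero central elements of $S_0$ have absolute value $1$, then the centre embeds in the residue field of $k'$. In that case $S_0$ is finite by Theorem \ref{thm:posner}, and $\Delta_U=1$.

Otherwise choose a non-zero central $z\in S_0$ and $t\in\{z,z^{-1}\}$ with $|t|<1$. Let $O\subset V$ be a lattice over the valuation ring of $k'$, and put $U_n=U\cap t^nO$. Since $z$ is an integral combination of elements of $H$, Lemma \ref{lem:mod}(c) gives $zU_n\subset U$ for large $n$. Thus $z$ induces injections between consecutive groups $U_n/U_{n+1}$, all in the same direction. The orders of these groups are bounded by $\#(O/tO)$, so the injections are eventually bijective. Successive approximation now gives $tU_n=U_{n+1}$ for all large $n$.

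It follows that $W=\{v\in V:t^jv\in U\text{ for all large }j\}$ satisfies $W\cap t^nO=U_n$ for large $n$. So $W$ is closed, and it is $H$-stable by Lemma \ref{lem:mod}(c). It is a vector space over the closure $k_0$ of $\Z[t,t^{-1}]$, a local field of finite codegree in $k'$. The $k_0$-algebra $k_0S_0$ is prime and finite-dimensional, hence simple. Therefore $W^a\cong V^b$ as $k_0[H]$-modules for some $a>0$ and $b\geq0$. Since $U_n$ is compact and open in $W$, we obtain $\Delta_U^a=\Delta_O^b=1$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $K\subset k$ be fields, $S$ a finite-dimensional simple $K$-algebra, and $H\subset S^\times$ a subgroup that spans $S$. Let $H$ act on $S\otimes_Kk$ by conjugation. Then the determinant of each $h\in H$ on each composition factor is a root of unity.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $K'$ be the centre of $S$. A composition series of $K'\otimes_Kk$ gives a filtration of $S\otimes_Kk$ with quotients $S\otimes_{K'}k$, for various embeddings $K'\to k$. So we may assume that $K=k$ and that $S$ is a matrix algebra.

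The Zariski closure $G$ of $k^\times H$ is an irreducible matrix group. Its identity component $G^0$ is therefore reductive, and so is generated by its centre and its commutators. The determinant on a composition factor is a character $\theta$ of $G$ that is trivial on scalars. Put $n=(G:G^0)$. If $t$ is central in $G^0$, then $\prod_{g\in G/G^0}gtg^{-1}$ is central in $G$, hence scalar, so $\theta(t)^n=1$. Thus $\theta^{n^2}=1$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $S$ be a Hausdorff topological ring, $x\in S$ a central element, and $V$ an ideal on which $x$ acts bijectively. Let $P\subset V$ be a compact additive subgroup with $xP\subset P$ and $P\cdot P\subset P$, such that the groups $x^nP$, for $n\in\Z$, cover $V$ and form a basis of neighbourhoods of $0$ in $V$. Let $X\subset P$ be compact, and suppose that $1+X$ is a subgroup of $S^\times$ commensurated by a subgroup $H\subset S^\times$ acting by conjugation.

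Then there is a closed $H$-stable additive subgroup $W$ of $V$ with $\Delta_{W\cap P}=\Delta_{1+X}$, such that every element of $S$ that centralises $X$ centralises $W$.
\end{lemma}
\begin{proof}
Each $x^nP$ is commensurable with $P$, and compact. Fix a non-principal ultrafilter $\omega$ on the positive integers. Consider the sequences $(1+a_n)$ in $1+X$ for which there is an $r$ with $a_n\in x^{n-r}P$ for all $n$. They form a group. The map sending such a sequence to $\lim_\omega x^{-n}a_n\in V$ is a homomorphism, because for two such sequences $x^{-n}a_nb_n\in x^{n-2r}P$ tends to $0$. Let $W$ be the closure of its image. It is $H$-stable by Lemma \ref{lem:mod}(c), and the last assertion is clear.

Let $h\in H$ and $P'=hPh^{-1}$, and choose $r\geq0$ with $x^rP\subset P'\subset x^{-r}P$. For $n\geq3r$, the rule $1+a\mapsto x^{-n}a$ defines a homomorphism
\[
1+(X\cap x^{n-r}P)\longrightarrow x^{-r}P/x^rP
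\]
with kernel $1+(X\cap x^{n+r}P)$. The target is finite, so for $\omega$-almost all $n$ the image is that of $W\cap x^{-r}P$. For large $n$ we also have $h(X\cap x^nP)h^{-1}=X\cap x^nP'$, by Lemma \ref{lem:mod}(c). For an $n$ with both properties,
\[
\Delta_{1+X}(h)=[1+(X\cap x^nP):1+(X\cap x^nP')]=[W\cap P:W\cap P'].
\]
The right-hand side is $\Delta_{W\cap P}(h)$.
\end{proof}

\section{Semiprime noetherian rings}\label{sec:semiprime}\noindent
This section proves Theorem \ref{thm:core}. Passing to the opposite ring if necessary, we may work on the right.

\begin{notation}\label{not:E}
Let $E$ be semiprime and right-noetherian. We use the following facts from Goldie's theory \cite[Chapters 2 and 3]{MR}. The ring of quotients of $E$ is a finite product $A=\prod_jA_j$ of simple artinian rings. The projection $E_j$ of $E$ to $A_j$ is prime, with ring of quotients $A_j$. Every non-zero ideal of $E_j$ contains a unit of $A_j$, and $E\cap A_j$ is such an ideal.

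Consequently, an ideal $\fc$ of finite index in $E$ meets each infinite $A_j$ in a non-zero ideal of $E_j$. Its powers have finite index as well, since $\fc^n/\fc^{n+1}$ is finitely generated over $E/\fc$. We fix $\alpha=(\alpha_j)\in A^\times$ with $\alpha E\sim E\sim E\alpha$.
\end{notation}\noindent
The first step is an additive variant of an idea from Willis's theory of tidy subgroups \cite{Willis}.

\begin{lemma}\label{lem:dichotomy}
For each $j$, either $E_j$ satisfies a polynomial identity, or $\alpha_j^n\in E_j^\times$ for some $n>0$.
\end{lemma}
\begin{proof}
We may assume that $E=E_j$. Put $M_n^\pm=\sum_{i=0}^nE\alpha^{\pm i}$, $M^\pm=\bigcup_nM_n^\pm$ and $M=M^++M^-$. Right multiplication by $\alpha$ maps $M_{n+1}^+/M_n^+$ onto $M_{n+2}^+/M_{n+1}^+$, so there are constants $a$, $s$ with $(M_n^+:E)=as^n$ for large $n$. For such $n$,
\[
(M_n^+:M_n^+\cap M_n^-)=(M_n^++M_n^-:M_n^-)=(M_{2n}^+:M_n^+)=s^n.
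\]
Hence $M^0=M^+\cap M^-$ contains $E$ with finite index $a$.

Right multiplication by $\alpha$ on $M/M^+$ satisfies the hypotheses of Lemma \ref{lem:artin} and commutes with the left action of $E$. The endomorphism ring of a finitely generated $\Z[[x]]$-module is a subquotient of a matrix ring over $\Z[[x]]$. So $E$ modulo the annihilator of $M/M^+$ satisfies a polynomial identity. The same holds for $M/M^-$.

Suppose that $E$ satisfies no such identity. Then both annihilators are non-zero, so their intersection contains a unit $y$ of $A$, and $yM\subset M^0$. The right $E$-module $N=\sum_{n\in\Z}\alpha^nE$ satisfies $yN\subset M^0E$, so it is finitely generated. Hence $N/E$ is finite. Its annihilator $\fa$ has finite index in $E$, and for all $n$ we have $\fa\subset N\fa=\alpha^nN\fa\subset\alpha^nE\subset N$. So there are only finitely many groups $\alpha^nE$, and $\alpha^nE=E$ for some $n>0$.
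\end{proof}\noindent
Let $\Pi$ be the set of $j$ for which $E_j$ is infinite and satisfies a polynomial identity. Put $A'=\prod_{j\in\Pi}A_j$, and for $j\in\Pi$ let $K_j$ be the centre of $A_j$. A one-sided ideal of finite index contains a two-sided one, so we can choose an ideal $\fc$ of finite index in $E$ with $\fc\alpha^{\pm1}+\alpha^{\pm1}\fc\subset E$. Define
\begin{align*}
B_0&=\{b\in A:\fc^nb+b\fc^n\subset E\text{ for some }n\},\\
B&=\{b\in B_0:b_j\in E_j\text{ for all }j\notin\Pi\},\qquad H=B^\times.
\end{align*}
If $\fc^nb\subset E$, then $\fc^{m+n}b\subset\fc^m$ for all $m\geq0$, and likewise on the other side. So $B_0$ and $B$ are rings. Moreover, for $h\in B_0^\times$ there is an $r$ with
\begin{equation}\label{eq:cont}
h\fc^{m+r}h^{-1}\subset\fc^m\quad\text{and}\quad h^{-1}\fc^{m+r}h\subset\fc^m\qquad(m\geq0).
\end{equation}
The subgroups $E^\times\cap(1+\fc^m)$ have finite index in $E^\times$, so $B_0^\times$, acting by conjugation, commensurates both $E$ and $E^\times$. By Lemma \ref{lem:dichotomy}, a positive power of $\alpha\in B_0^\times$ lies in $H$. As $\Q_{>0}$ is torsion-free, it suffices to prove that $\Delta_E$ and $\Delta_{E^\times}$ are trivial on $H$.

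Let $Y$ be the set of elements of $\fc\cap A'$ that are central units of $A'$; if $A'=0$, this means $Y=\{0\}$. By Theorem \ref{thm:posner}, for each $a\in A'$ there is $y\in Y$ with $ya\in E$. Thus $B[Y^{-1}]=A'$.

\begin{lemma}\label{lem:kernel}
Each $y\in Y$ has finite kernel on $B/E$.
\end{lemma}
\begin{proof}
The right $E$-module $\{b\in B:yb\in E\}$ is contained in $\prod_{j\in\Pi}y_j^{-1}E_j\times\prod_{j\notin\Pi}E_j$, so it is finitely generated. Each cyclic submodule of $B/E$ is finite.
\end{proof}\noindent
The $\fc^n$ define a ring topology on $B$. Let $\hat B=\varprojlim B/\fc^n$ be the completion, a ring analogue of the Schlichting completion \cite{Sch}. It has the compact open subring $\hat E=\varprojlim E/\fc^n$, and $\hat B/\hat E=B/E$. Fix $x\in Y$. It is central in $\hat B$, and $x^n\hat E\to0$. Lemma \ref{lem:artin} applies to its action on $B/E$.

\begin{lemma}\label{lem:T}
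The ideal $T=\bigcap_nx^n\hat B$ is closed, $xT=T$, and $\hat B/T$ is a profinite ring. There is an ideal $P$ of $\hat E$ that is compact and open in $T$, is finitely generated over $\Z[[x]]$, and on which $x$ is injective with finite cokernel.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:kernel}, multiplication by $x$ is a proper map $\hat B\to\hat B$. So the $x^n\hat B$ are closed. For $b\in T$, the sets $\{b'\in x^n\hat B:xb'=b\}$ are compact, non-empty and nested, whence $b\in xT$. The same compactness argument, within a coset of $\hat E$, shows that $T$ maps onto $\bigcap_nx^n(B/E)$. This subgroup has finite index by Lemma \ref{lem:artin}(c). So $\hat B/T$ is compact and totally disconnected, hence profinite.

Put $T_0=T\cap\hat E$. The group $\{b\in T:xb\in T_0\}$ contains $T_0$ with finite index and is mapped onto $T_0$ by $x$. So $T_0/xT_0$ is finite, and by successive approximation $T_0$ is finitely generated over $\Z[[x]]$. The kernels of the $x^n$ on $T_0$ therefore stabilise, and we can take $P=x^nT_0$ for large $n$.
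\end{proof}\noindent
The elements of $T$ killed by a power of $x$ form an ideal $T_1$ of $\hat B$. It meets $P$ trivially, so it is discrete and closed. Put $V=T/T_1$, and identify $P$ with its image in $V$. Then $V=P[1/x]$ is a module over $\Z((x))=\Z[[x]][1/x]$, and the $x^nP$ form a basis of neighbourhoods of $0$. By continuity, multiplication by $B$ on either side is $\Z((x))$-linear.

\begin{lemma}\label{lem:V}
The two actions of $B$ on $V$ extend to $A'$, and there are $K_j$-vector spaces $V_j$ with $V=\bigoplus_{j\in\Pi}A_j\otimes_{K_j}V_j$ as bimodules. For any $H$-stable sub-$K_j$-algebras $S_j\subset A_j$, the group $\bigoplus_jS_j\otimes_{K_j}V_j$ has a finite filtration by closed $H$-stable subgroups whose quotients are, as topological $H$-modules, of the form $S_j\otimes_{K_j}k$ with $k\supset K_j$ a local field.
\end{lemma}
\begin{proof}
Let $V'\subset V''$ be $\Z((x))$-submodules of $V$. If $V'\cap P$ and $V''\cap P$ have the same image in the finite group $P/xP$, then they are equal by Nakayama's lemma, and $V'=V''$. So $V$ has finite length. Its submodules are closed by Krull's intersection theorem. In any subquotient, two finitely generated spanning $\Z[[x]]$-submodules contain each other up to powers of $x$. Hence each of them is compact and open, with the $x$-adic topology. In particular, the module structure of a subquotient determines its topology.

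Let $y\in Y$. It has finite kernel on $T/P$ by Lemma \ref{lem:kernel}, and so finite cokernel by Lemma \ref{lem:artin}(b). Therefore $V/yV$ is finitely generated over $\Z[[x]]$. It is $x$-divisible, hence zero. Since $V$ has finite length, $y$ acts bijectively.

So $V$ is a bimodule over $B[Y^{-1}]=A'$, and the centre of $A'$ acts in the same way on both sides. As $A_j$ is central simple over $K_j$, we get the stated decomposition, with $V_j$ the centraliser of $A_j$ in $A_jV$. Take a composition series of $V_j$ over the commutative ring $K_j\otimes_\Z\Z((x))$. Each factor is isomorphic to a field $k\supset K_j$ of finite length over $\Z((x))$. The image of $\Z((x))$ in $k$ is then a field of finite codegree. By the first paragraph it is non-discrete, with the image of $\Z[[x]]$ as a compact open subring. So $k$ is a local field. Tensoring these series with the $S_j$ gives the filtration.
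\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
All moduli refer to $H$. By \eqref{eq:cont} we have $\Delta_E=\Delta_{\hat E}$. The image of $\hat E$ in $\hat B/T$ has finite index, so $\Delta_{\hat E}=\Delta_P$. Apply Lemma \ref{lem:V} with $S_j=A_j$. On each quotient $A_j\otimes_{K_j}k$ of the filtration, $P$ induces a compact open subgroup, and conjugation has determinant $1$. Hence $\Delta_E=1$.

Let $U$ be the closure of the image of $E^\times$ in $\hat E^\times$. Taking closures preserves the indices between subgroups of $E^\times$ that contain some $E^\times\cap(1+\fc^m)$. So \eqref{eq:cont} shows that $H$ commensurates $U$, with $\Delta_U=\Delta_{E^\times}$.

Let $\bar U$ be the image of $U$ in $\hat B/T$, and let $h\in H$. By Lemma \ref{lem:mod}(c), $h$ normalises $\bar U\cap(1+\fa)$ for every sufficiently small open ideal $\fa$ of $\hat B/T$. Hence $\Delta_{\bar U}=1$. Writing $U\cap(1+P)=1+X$, we obtain $\Delta_U=\Delta_{1+X}$. Lemma \ref{lem:tangent}, applied in $\hat B/T_1$, provides a closed $H$-stable subgroup $W\subset V$ with
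\[
\Delta_{E^\times}=\Delta_{W\cap P}.
\]

For $j\in\Pi$ let $S_j$ be the $K_j$-span of the image of $H$ in $A_j$. We claim that $S_j$ is simple. If $A_j$ is a division algebra, so is $S_j$. Otherwise $A_j$ is generated by elements $a$ with $a^2=0$. For each of them there is $y\in Y$ with $ya\in E$, so that $1+ya\in H$. Then $S_j=A_j$, proving the claim.

Let $a\in A_j$ centralise $S_j$, and choose $y\in Y$ with $ya\in E$. Then $ya$ centralises $E^\times\subset H$, hence $X$, hence $W$. So $a$ centralises $W$. The double centraliser theorem now gives $W\subset\bigoplus_jS_j\otimes_{K_j}V_j$. By Lemma \ref{lem:V}, $\Delta_{W\cap P}$ is a product of moduli of compact subgroups of spaces $S_j\otimes_{K_j}k$. These are trivial by Lemmas \ref{lem:det} and \ref{lem:linear}.
\end{proof}

\section{Almost noetherian endomorphism rings}\label{sec:main}\noindent
In this section we prove Theorem \ref{thm:main}, whose hypotheses we assume. Write $c=(N,f,g)$, $c'=(N',f',g')$ and $E=\End L$. Put $C=\End c\times_{\End M}\End c'$, and let $\phi$, $\psi\colon C\to E$ be the maps through $\End c$ and $\End c'$, respectively. Indices are multiplicative under composition of commensurabilities \cite[Proposition 2.6]{BL}, and forming unit groups commutes with fibre products. So $\phi$, $\psi$ and the induced maps $\phi^\times$, $\psi^\times$ on units are isogenies, and
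\begin{equation}\label{eq:ratios}
\frac{\ii(\ee(c))}{\ii(\ee(c'))}=\frac{\ii(\psi)}{\ii(\phi)},\qquad
\frac{\ii(\au(c))}{\ii(\au(c'))}=\frac{\ii(\psi^\times)}{\ii(\phi^\times)}.
\end{equation}

The ring $E$ has a largest nilpotent ideal $J$, and $E/J$ is semiprime and noetherian on one side. Let $A$ be the product of the \emph{infinite} simple factors $A_j$ of the ring of quotients of $E/J$. Write $a\mapsto\bar a$ for the map $E\to A$, and $F$ for its kernel. Then $F/J$ is finite, and the image $\bar E$ is a semiprime one-sided noetherian ring with ring of quotients $A$.

\begin{lemma}\label{lem:inner}
There is $\alpha\in A^\times$ with $\alpha\bar E\sim\bar E\sim\bar E\alpha$ such that $\overline{\psi(z)}=\alpha\overline{\phi(z)}\alpha^{-1}$ for all $z\in C$.
\end{lemma}
\begin{proof}
Let $\cQ$ be the Serre quotient of the category of $R$-modules by the finite modules. The element $\gamma=f'g'^{-1}gf^{-1}$ of $\Aut_\cQ L$ satisfies $\psi(z)\gamma=\gamma\phi(z)$ for all $z\in C$. Let $E_1$ be the image of $E$ in $\End_\cQ L$. An element $u$ of the kernel of $E\to E_1$ has finite image, so $uEu$ is finite, and $u$ does not map to a unit of any $A_j$. By the facts in Notation \ref{not:E}, that kernel maps to zero in $A$. So $\bar a$ is defined for $a\in E_1$.

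The ring $C$ acts on the kernels and cokernels of $f$, $g$, $f'$, $g'$. Their common annihilator $I$ is an ideal of finite index. For $z_1,z_2\in I$, the rule $l\mapsto z_1f^{-1}(z_2l)$ is a well-defined homomorphism $L\to N$ representing $f^{-1}z_1z_2$, and similarly for the other three isogenies. Hence for $z\in I^4$ the elements $\gamma\phi(z)=\psi(z)\gamma$ and $\gamma^{-1}\psi(z)=\phi(z)\gamma^{-1}$ lie in $E_1$.

The subgroup $\phi(I)\cap\psi(I)$ of $E$ has finite index and is closed under multiplication. It therefore contains an ideal $\fa$ of finite index, by \cite[Lemma 3.7(a)]{BL} applied after adjoining an identity to both rings. The image $\fc$ of $\fa^4$ in $E_1$ satisfies $\gamma^{\pm1}\fc+\fc\gamma^{\pm1}\subset E_1$. The ideal $\bar\fc$ has finite index in $\bar E$, so there is $r\in\fc$ with $\bar r\in A^\times$.

Put $\alpha=\bar r^{-1}\,\overline{r\gamma}$, and let $a\in E_1$. If $\gamma a\in E_1$, then $\overline{\gamma a}=\bar r^{-1}\,\overline{r\gamma a}=\alpha\bar a$. If $a\gamma\in E_1$, then $\overline{a\gamma}\,\bar r=\bar a\,\overline{\gamma r}=\bar a\alpha\bar r$, so $\overline{a\gamma}=\bar a\alpha$. The element $\beta$ obtained in the same way from $\gamma^{-1}$ satisfies $\alpha\beta\bar r=\bar r$, so $\beta=\alpha^{-1}$. Thus $\alpha^{\pm1}\bar\fc+\bar\fc\alpha^{\pm1}\subset\bar E$, which gives the commensurabilities. Finally, $\psi(z)\gamma r=\gamma\phi(z)r$ gives $\overline{\psi(z)}\alpha\bar r=\alpha\overline{\phi(z)}\bar r$.
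\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:inner}, the ideals $\phi^{-1}F$ and $\psi^{-1}F$ coincide; call this ideal $F_0$. By Lemma \ref{lem:nil}(b), there is a nilpotent ideal $J_0\subset\phi^{-1}J\cap\psi^{-1}J$ of $C$ with finite index in $F_0$. Let $\phi_0$, $\psi_0\colon J_0\to J$ be the restrictions of $\phi$, $\psi$. They are isogenies, and
\[
\ii(\phi)=\ii(\phi_0)\cdot\frac{(F:J)}{(F_0:J_0)}\cdot(\bar E:\overline{\phi C}),
\]
and likewise for $\psi$. Since $\overline{\psi C}=\alpha\overline{\phi C}\alpha^{-1}$, we obtain
\[
\frac{\ii(\psi)}{\ii(\phi)}=\frac{\ii(\psi_0)}{\ii(\phi_0)}\cdot[\bar E:\alpha\bar E\alpha^{-1}].
\]
The map $E^\times\to\bar E^\times$ is onto, because units lift modulo nilpotent ideals and, by \cite[Theorem 1.3]{BL}, modulo finite ideals. We can therefore repeat the computation with $1+J\subset E^\times\cap(1+F)$ and $1+J_0\subset C^\times\cap(1+F_0)$. Using Lemma \ref{lem:nil}(a), we get
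\[
\frac{\ii(\psi^\times)}{\ii(\phi^\times)}=\frac{\ii(\psi_0)}{\ii(\phi_0)}\cdot[\bar E^\times:\alpha\bar E^\times\alpha^{-1}].
\]
By Theorem \ref{thm:core}, both ratios in \eqref{eq:ratios} equal $\ii(\psi_0)/\ii(\phi_0)$. This proves (a). If $J$ is finite, then $\ii(\psi_0)=\#J/\#J_0=\ii(\phi_0)$, which proves (b).
\end{proof}

\begin{example}\label{ex:counter}
The chain condition cannot be moved from $\End L$ to $R$. Let $S$ be the skew polynomial ring over $\Q[s,s^{-1}]$ in a variable $t$ with $ts=s^{-1}t$. It is noetherian without zero divisors, and $S^\times=\Q^\times s^\Z$. Let $T_\Z\subset T_\Q$ be the rings of upper triangular $2\times2$ matrices over $\Z$ and $\Q$. Define a surjection $\pi\colon S\to T_\Q$ by $\pi(s)=\begin{psmallmatrix}2&0\\0&1/2\end{psmallmatrix}$ and $\pi(t)=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$. Letting $S$ act on $T_\Q$ through $\pi$, put
\[
R=\begin{pmatrix}T_\Q&T_\Q&T_\Q\\0&S&0\\0&0&T_\Z\end{pmatrix},\qquad L=\begin{pmatrix}T_\Q\\S\\T_\Z\end{pmatrix}.
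\]
Then $R$ is left-noetherian and $L$ is finitely generated. The endomorphisms of $L$ are the right multiplications by elements of $E=\pi^{-1}T_\Z$. This ring has no zero divisors, and $E^\times=\{\pm1\}$.

Right multiplication by $u=2s$ is an isogeny $f\colon L\to L$. For $c=(L,\mathrm{id},f)$, the ring $\End c$ consists of the pairs $(a,u^{-1}au)$ in $E\times E$. Both projections are injective. As $\pi(u)=\begin{psmallmatrix}4&0\\0&1\end{psmallmatrix}$, the first has index $4$ and the second is onto. So $c$ is admissible, with $\ii(\ee(c))=1/4$ and $\ii(\au(c))=1$. For the identity commensurability both indices are $1$.
\end{example}

\section{The additive index}\label{sec:additive}\noindent
In this section $R$ is a $Z$-algebra of one of two kinds:
\begin{enumerate}[label=(\Roman*)]
\item $Z$ is commutative and noetherian, and $R$ is module-finite over $Z$;
\item $Z$, $Q$, $A$ and $R$ are as in Theorem \ref{thm:orders}.
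\end{enumerate}
The letters $L$, $M$, $X$, $Y$ denote finitely generated $R$-modules.

In case (II), these modules and the groups $\Hom_R(X,Y)$ are $Z$-subquotients of finite-dimensional $Q$-vector spaces. By \cite[Lemma 4.1]{BL}, such a subquotient is finite if it is killed by a non-zero $m\in Z$. So $m$ acts on every such subquotient as an isogeny. A submodule of finite index in $X$ contains some $mX$, and is therefore finitely generated. Thus in both cases a module commensurable with a finitely generated one is finitely generated.

\begin{proposition}\label{prop:adm}
On finitely generated modules, the functors $\Hom_R(Y,-)$ and $\Hom_R(-,Y)$ preserve isogenies. Every commensurability $L\rightleftharpoons M$ is admissible, and $\End L$ is almost noetherian.
\end{proposition}
\begin{proof}
Let $f\colon X\to L$ be an isogeny. An ideal $\fa$ of finite index in $Z$ kills its kernel and cokernel, and for $a,b\in\fa$ there is $f'\colon L\to X$ with $ff'=ab$ and $f'f=ab$. So $\fa^2$ kills the kernels and cokernels of the induced maps $f_*$ and $f^*$ on Hom groups, and these are finite.

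For $c_f=(X,\mathrm{id},f)$, the ring $\End c_f$ is the fibre product of
\begin{equation}\label{eq:fibre}
\End X\xrightarrow{\ f_*\ }\Hom_R(X,L)\xleftarrow{\ f^*\ }\End L.
\end{equation}
For $c=(X,f,g)$ we have $\ee(c)=\ee(c_g)\circ\ee(c_f)^{-1}$. So $c$ is admissible by \cite[Propositions 2.4 and 2.6]{BL}.

In case (I), the ring $\End L$ is noetherian. In case (II), \cite[Theorem 1.4]{BL} shows that every sub-$Z$-algebra of a finite-dimensional $Q$-algebra is almost noetherian. It also shows that $R/J$ is noetherian for $J=R\cap\rad A$, so that $L/JL$ has finite $Z$-torsion. In
\[
\End L\to\End(L/JL)\to\End_Q(Q\otimes_ZL/JL)
\]
the first map has nilpotent kernel and the second has finite kernel. The image of the composite is almost noetherian, hence so is $\End L$, by Lemma \ref{lem:nil}(b).
\end{proof}\noindent
From now on $\cQ$ is the category of finitely generated $R$-modules modulo finite modules. Its morphisms are fractions $gf^{-1}$ with $f$ an isogeny, and its isomorphisms are those given by commensurabilities. By Proposition \ref{prop:adm}, $\Hom_R$ induces a biadditive functor from $\cQ$ to abelian groups modulo finite groups. In the latter category every isomorphism has an index \cite[Section 2]{BL}.

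For $u\in\Aut_\cQ X$, let $\lambda_Y(u)$ be the index of the induced automorphism of $\Hom_R(Y,X)$, and $\rho_Y(u)$ that of the induced automorphism of $\Hom_R(X,Y)$. Both are multiplicative in $u$ and in direct sums, and invariant under isomorphisms in $\cQ$. Both equal $1$ if $u$ is an actual module automorphism.

\begin{proposition}\label{prop:reduce}
Let $L\cong X_0\oplus\dots\oplus X_n$ in $\cQ$. If $L$ is unimodular, then $\lambda_L(u)=\rho_L(u)$ for all $i$ and all $u\in\Aut_\cQ X_i$. The converse holds if $\End_\cQ X_i$ is local for all $i\geq1$.
\end{proposition}
\begin{proof}
By \eqref{eq:fibre}, modulo finite groups $\ee(c)$ is the isomorphism $\Hom_R(c^{-1},c)$. So $\ii(\ee(c))/\ii(\ee(c'))=\lambda_L(\gamma)/\rho_L(\gamma)$ with $\gamma=c'^{-1}c$. By Theorem \ref{thm:main}(a), $L$ is therefore unimodular if and only if $\lambda_L=\rho_L$ on $\Aut_\cQ L$. Extending $u$ by the identity gives the first assertion.

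For the converse, call an automorphism of a direct sum $X\oplus X'$ \emph{elementary} if it has the form $\begin{psmallmatrix}1&v\\0&1\end{psmallmatrix}$ or $\begin{psmallmatrix}1&0\\v&1\end{psmallmatrix}$. Writing $v=gf^{-1}$ shows that it is conjugate in $\cQ$ to an actual automorphism, so $\lambda_L$ and $\rho_L$ are $1$ on it. Suppose that $\End_\cQ X$ is local, and let $\begin{psmallmatrix}a&b\\{*}&{*}\end{psmallmatrix}$ be any automorphism. Then $aa'+bb'=1$ for some $a'$, $b'$, so $a$ or $a+bb'$ is a unit. Multiplying by elementary automorphisms, we can thus make the matrix diagonal. Induction on $n$ completes the proof.
\end{proof}

\section{Criteria for unimodularity}\label{sec:criteria}\noindent
We now apply Proposition \ref{prop:reduce}, first in case (I) and then in case (II).

\begin{lemma}\label{lem:integral}
Let $D$ be a universally catenary noetherian domain. An element $a$ of its field of fractions that is integral over $D_\fr$ for all primes $\fr$ of height $1$ is integral over $D$.
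\end{lemma}
\begin{proof}
Otherwise $a^{-1}$ is a non-unit of $D'=D[a^{-1}]$, and lies in a prime $\fr'$ of height $1$. The ring $D'/\fr'$ is a quotient of $D$, so $\fr'\cap D$ has height $1$ by the dimension formula \cite[Theorem 15.6]{Mat}. Then $a$ is integral over $D'_{\fr'}$, in which $a^{-1}$ is a non-unit. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The ring $Z$ is universally catenary, and for each prime $\fq$ all maximal ideals of $Z/\fq$ have the same height \cite[\S17]{Mat}. The category $\cQ$ is abelian, and its objects are noetherian. Localisation at a non-maximal prime factors through $\cQ$.

Let $\dim Z/\fp=1$, and call $X$ \emph{$\fp$-primary} if a power of $\fp$ kills it. The elements of $Z\setminus\fp$ act on such an $X$ as isogenies, and a subquotient of $X$ is finite if its localisation at $\fp$ vanishes. Hence localisation at $\fp$ is bijective on morphisms in $\cQ$ to or from $X$. It follows that $X$ has finite length in $\cQ$, and that the summands of finite length of $L_\fp$ are the localisations of the $\fp$-primary summands of $L$ in $\cQ$. In $\cQ$, every module of dimension at most $1$ is a direct sum of primary modules.

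Let $X$ be a $\fp$-primary summand of $L$, and let $l$ and $r$ be the lengths of $\Hom(L_\fp,X_\fp)$ and $\Hom(X_\fp,L_\fp)$. For $u\in\Aut_\cQ X$, the numbers $\lambda_L(u)$ and $\rho_L(u)$ are moduli of finitely generated spanning $Z$-submodules of these two modules. So they can be computed along filtrations. On a vector space over the residue field $\kappa$ of $Z_\fp$, such a modulus is the norm of the determinant, where the norm on $\kappa^\times$ is given by $\|z\|=(Z:\fp+zZ)$ for $z\in Z\setminus\fp$. In particular $\lambda_L(z)=\|z\|^l$ and $\rho_L(z)=\|z\|^r$. Choosing $\|z\|>1$, we see that unimodularity forces $l=r$.

Conversely, assume that $l=r$ always. Write $L\cong X_0\oplus\dots\oplus X_n$ in $\cQ$, where $X_1,\dots,X_n$ are primary and indecomposable and $X_0$ has no non-zero primary summand. Let $X=X_i$ with $i\geq1$. Then $\End_\cQ X$ is local, and its residue division algebra $D$ has finite dimension $d$ over $\kappa$. The two Hom modules have composition series over $\End_\cQ X$ with $l/d$ and $r/d$ factors $D$, on which $u$ acts by left and by right multiplication, respectively. These two multiplications on a division algebra have the same determinant. So $\lambda_L(u)=\rho_L(u)$.

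It remains to treat $u\in\Aut_\cQ X_0$. We claim that $u$ is integral over $Z$. For monic $p\in Z[t]$, represent the image of $p(u)$ by a module $N$ without non-zero finite submodules, and choose $p$ so that the support of $N$ is minimal. Suppose that the support has a minimal prime $\fq$ with $\dim Z/\fq\geq2$. A prime $\fr$ of height $1$ over $\fq$ is not maximal, so $u$ acts on the finitely generated $Z_\fr$-module $N_\fr$. Hence the characteristic polynomial of $u$ on $N_\fq/\fq N_\fq$ has coefficients integral over $(Z/\fq)_\fr$. By Lemma \ref{lem:integral} they are integral over $Z/\fq$. Some monic polynomial in $u$ over $Z$ therefore kills $N_\fq/\fq N_\fq$, and a power of it kills $N_\fq$. This contradicts minimality.

So $N$ has dimension at most $1$, and finite length in $\cQ$. By Fitting's lemma, the image of a high power $p(u)^e$ is a direct summand of $X_0$, hence zero. This proves the claim. Applied to $u^{-1}$, it also shows that $u^{-1}\in Z[u]$.

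Consider the epimorphism $Z[t]/(p^e)\otimes_ZX_0\to X_0$ in $\cQ$ given by $t\mapsto u$. Let $X'$ be the quotient of its source by the largest submodule on which it vanishes. Then $X'\cong X_0$ in $\cQ$, and $u$ corresponds to the actual endomorphism $t$ of $X'$. As $X'$ has no non-zero finite submodule and $u^{-1}\in Z[u]$, this endomorphism is an automorphism. So $\lambda_L(u)=\rho_L(u)=1$, and $L$ is unimodular by Proposition \ref{prop:reduce}.
\end{proof}\noindent
We turn to case (II). A \emph{lattice} in a finitely generated $A$-module is a finitely generated sub-$R$-module that spans it over $Q$. Of two lattices in the same module, each contains a non-zero multiple of the other, so they are commensurable.

We use the classical description of principal ideal rings \cite[Chapter 4]{Jac}. A block of $A$ is a principal ideal ring if and only if it has just one simple module and the projective cover $P$ of that module is uniserial. In that case the radical of $F=\End_AP$ has the form $\fn=\pi F=F\pi$, and the finitely generated indecomposable modules of the block are the $P_a=P/\pi^aP$, with $a$ between $1$ and the length of $P$.

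\begin{proof}[Proof of Theorem \ref{thm:orders}]
First assume (b). By \cite[Theorem 6.5]{BL}, the functor $Q\otimes_Z-$ is an equivalence from $\cQ$ to the finitely generated $A$-modules. By Proposition \ref{prop:reduce}, it suffices to prove $\lambda_Y(u)=\rho_Y(u)$ for lattices $X$, $Y$ in indecomposable $A$-modules and $u\in\Aut_\cQ X$. If these belong to different blocks, the Hom groups vanish. If the block of $X$ lies in $R$, then $u$ is an actual automorphism.

In the remaining case, choose a lattice $\Lambda\subset P$. We may take $X$ and $Y$ to be its images in $P_a$ and $P_b$, lift $u$ to $F^\times$, and assume that $\pi$ lies in $\cO=\End_R\Lambda$. A non-zero multiple of $\mathrm{id}_\Lambda$ factors through a free $R$-module. So $\Hom_R(\Lambda,-)$ takes surjections to maps with finite cokernel. Hence, inside $\Hom_A(P,P_a)=F/\fn^a$, the group $\Hom_R(Y,X)$ is commensurable with the intersection of the image of $\cO$ with
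\[
\Hom_A(P_b,P_a)=\fn^{a-\min(a,b)}/\fn^a.
\]
The same holds with $X$ and $Y$ interchanged. Let $\cO_i$ be the image of $\cO\cap\fn^i$ in $\fn^i/\fn^{i+1}$. We find that $\lambda_Y(u)$ is a product of $\min(a,b)$ numbers $[\cO_i:u\cO_i]$, and $\rho_Y(u)$ is a product of equally many numbers $[\cO_i:\cO_iu]$, where always $\fn^i\neq0$.

For such $i$, define $Q$-linear bijections $\sigma,\tau\colon F/\fn\to\fn^i/\fn^{i+1}$ by $\sigma(d)=\pi^id$ and $\tau(d)=d\pi^i$. Both map $\cO_0$ into $\cO_i$. Since $R$ is left-noetherian, $\Lambda\cap\pi^iP$ is a lattice in $\pi^iP$, so it contains $\pi^i\Lambda$ with finite index. Applying $\Hom_R(\Lambda,-)$ gives $\pi^i\cO\sim\cO\cap\fn^i$, so $\sigma\cO_0\sim\cO_i$. Thus $\sigma^{-1}\tau$ lies in the finite-dimensional $Q$-algebra $Q\cdot\End_Z\cO_0$. So does its inverse, and therefore $\tau\cO_0\sim\cO_i$ as well.

Now $\tau$ commutes with left multiplication by $u$, and $\sigma$ with right multiplication. Hence $[\cO_i:u\cO_i]=[\cO_0:u\cO_0]$ and $[\cO_i:\cO_iu]=[\cO_0:\cO_0u]$. The ratio of these numbers is $[\cO_0:u\cO_0u^{-1}]$. It equals $1$ by Theorem \ref{thm:core}, since the subring $\cO_0$ of the division algebra $F/\fn$ is noetherian \cite[Theorem 1.4]{BL}. This proves (a).

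Now assume (a). For non-zero $m\in Z$, let $\chi(N)$ denote the index of multiplication by $m$ on a $Z$-subquotient $N$ of a finite-dimensional $Q$-vector space. It is multiplicative in exact sequences and trivial on finite modules. Put $\chi(X,Y)=\chi(\Hom_R(X,Y))$. Proposition \ref{prop:reduce}, applied to $X\oplus Y$ and $m\in\Aut_\cQ X$, gives
\begin{equation}\label{eq:sym}
\chi(X,Y)=\chi(Y,X)
\end{equation}
for all $X$, $Y$ and $m$. We deduce (b) in three steps.

{\it Torsion.} Let $Y_\tors$ be the $Z$-torsion submodule of $Y$, and $\bar Y=Y/Y_\tors$. Since $\Hom_R(Y,R)=\Hom_R(\bar Y,R)$, equation \eqref{eq:sym} gives $\chi(Y)=\chi(\bar Y)$, so $\chi(Y_\tors)=1$. Write $Y_\tors=Y'\oplus Y''$, with $m$ locally nilpotent on $Y'$ and bijective on $Y''$. By Lemma \ref{lem:artin}(c), $Y'$ has a submodule of finite index on which $m$ is surjective. Having index $1$, the map $m$ is also injective there, so that submodule is zero. Hence $Y'$ is finite. It follows that $\chi(N)=1$ for every sub-$Z$-module $N$ of a finite power of $Y_\tors$, and in particular for every sub-$Z$-module of $\Hom_R(X,Y_\tors)$.

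{\it Blocks.} Let $S$ be a simple $A$-module with lattice $\Lambda$, and put $\eta=\chi(\Lambda,\Lambda)$. Let $W$ be a finitely generated $A$-module with lattice $X$, and let $a$, $b$ be the multiplicities of $S$ in the socle of $W$ and in $W/\rad W$. The maps $X\to\Lambda$ factor through the image of $X$ in $S^b$, so $\chi(X,\Lambda)=\eta^b$. The maps $\Lambda\to X$ land in $X\cap S^a$. If $X'$ is a lattice in $S^a$ contained in $X$, then $(X\cap S^a)/X'=(X/X')_\tors$, so the first step gives $\chi(\Lambda,X)=\chi(\Lambda,X')=\eta^a$.

Suppose that $S$ is not finitely generated over $R$. Then some $m$ is not invertible on $\Lambda$. For that $m$ we have $\eta>1$, so $a=b$ for every $W$. Consequently there is no non-split extension, in either order, between $S$ and another simple module, and $S$ is the only simple module of its block. Moreover every non-zero quotient of its projective cover has simple socle, so the cover is uniserial. The block is thus a principal ideal ring.

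Let $A_0=Ae$, with $e$ a central idempotent, be the product of the other blocks. Its simple modules are finitely generated over $R$, so $A_0/\rad A_0$ is its own only lattice, and $Re$ maps onto it. Hence every non-zero $m\in Z$ is a unit of $Re$ modulo a nilpotent ideal, and so a unit of $Re$. Thus $Re=A_0$. Choosing $m$ with $me\in R$, we get $A_0=Rme\subset R$.

{\it The chain condition.} The artinian ring $A_0$ is a direct factor of $R$, so we may assume $A_0=0$. We can then fix $m$ such that $m\Lambda\neq\Lambda$ for every lattice $\Lambda$ in a simple $A$-module. We show that $Y_\tors$ is always finite. Put $E=\End\bar Y=\Hom_R(Y,\bar Y)$, and consider the exact sequence
\[
0\to\Hom_R(\bar Y,Y_\tors)\to\Hom_R(\bar Y,Y)\to E\xrightarrow{\ \delta\ }\Ext^1_R(\bar Y,Y_\tors).
\]
By \eqref{eq:sym} and the first step, $\chi(\delta E)=1$. Choose $n$ with $m^nY'=0$. Then $m$ is injective on $m^n\delta E\subset\Ext^1_R(\bar Y,Y'')$ and has index $1$ there, so it is surjective. Hence there is $v\in E$ with $\delta(m^n(1-mv))=0$. In other words, $m^n(1-mv)$ lifts to a map $s\colon\bar Y\to Y$.

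The cokernel of $1-mv$ is finitely generated and $m$-divisible. It cannot map onto a lattice in a simple $A$-module, so it is torsion. Therefore $Q\otimes_Zs$ is bijective. So $Y_\tors$ embeds in $Y/s\bar Y$, which is finitely generated and torsion, hence finite.

Finally, let $I$ be a left ideal of $R$, and $I_0\subset I$ a finitely generated left ideal with the same $Q$-span. Then $I/I_0\subset(R/I_0)_\tors$ is finite, so $I$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete}]
Part (a) follows from Theorem \ref{thm:orders}, because $R$ is noetherian and contains no block of $\Q\otimes_\Z R$.

For (b), apply Theorem \ref{thm:criterion} with $R=Z=\Z_p[[t]]$ to a module $L$ of rank $n$. The rings $Z_\fp$ in question are discrete valuation rings. For a $Z_\fp$-module $X$ of finite length $l$, the length of $\Hom(L_\fp,X)$ exceeds that of $\Hom(X,L_\fp)$ by $nl$. So $L$ is unimodular if and only if $n=0$ or all these $L_\fp$ are torsion-free. The latter means that the torsion submodule of $L$ is finite.
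\end{proof}

\end{document}
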